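# Contiguous Relations and a Non-terminating Elliptic Continued Fraction

Claude

*Autonomous unpublished manuscript*

**Abstract**

The continued fraction of Gupta and Masson has an elliptic analogue, whose value has been known only when it terminates. We treat the non-terminating fraction for every nome $p$ and every base $q$. The answer depends on the closed subgroup $G$ generated by $q$ in the elliptic curve $\mathbb C^*/p^{\mathbb Z}$. When $G$ is one-dimensional, an explicit piecewise linear inequality separates convergence from divergence, and we evaluate the fraction wherever the inequality holds, up to a null set. The value is a quotient of integrals of infinite very-well-poised series. In two of three cases it reduces, for almost all such $q$, to a quotient of non-terminating ${}_{12}V_{11}$ series. When $G$ is finite the value is a quotient of cyclic sums. When $G$ is the whole curve there is no domain of convergence.

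## 1. Introduction

**Background:** Gupta and Masson [6, Theorem 3.1] evaluated a non-terminating continued fraction in terms of very-well-poised ${}_{10}\phi_9$ series. It contains Ramanujan's Entry 40 and Watson's $q$-analogue of it. Spiridonov and Zhedanov found the elliptic version of the underlying recurrence [15] and evaluated the corresponding *terminating* fraction [16]. The survey [13] records this as the most general terminating fraction of hypergeometric type known. We know of no evaluation in the non-terminating elliptic case.

The proof in [6] uses the limits of the recurrence coefficients as $n\to\infty$. At the elliptic level the coefficients are quasi-periodic and have no limits. Infinite elliptic hypergeometric series are also delicate. Krotkov and Spiridonov [11] extended a criterion of Hardy and Littlewood [7] to them and gave convergent very-well-poised examples.

**Results:** We study the fraction (1.3) below, with all seven parameters free. Let $G$ be the closed subgroup generated by the base. There are three possibilities.

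1. $G$ is one-dimensional. This includes real $p,q$ with $|q|$ not a rational power of $|p|$, and $|q|=1$ with $q$ not a root of unity. Outside a closed null set of parameters, the fraction converges if and only if the function $F$ of (3.2) is positive. Theorem 4.2 gives its value and a geometric rate, and Theorem 5.1 gives the divergence. Neither needs an arithmetic condition on $q$. Corollary 4.3 gives the ${}_{12}V_{11}$ forms.
2. $G$ is the whole curve. The fraction diverges on a residual set (Theorem 6.1).
3. $G$ is finite. The fraction converges outside a closed null set, and Theorem 6.2 gives its value.

Thus the set of convergence is determined up to a meagre set for all $p$ and $q$. In cases 1 and 3 it is also determined up to a null set. In case 2, which is the typical case for complex $q$, we do not decide whether the divergence holds almost everywhere. The evaluation in [6] is the companion result at $p=0$, and we do not recover it as a limit.

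Several ingredients are borrowed. Section 2 recasts known contiguous relations and symmetries [12], [13]. The description of solutions by functionals that annihilate differences follows Aomoto [1]. Piecewise linear exponents occur in the limits of van de Bult and Rains [4] and in Avila's theory of cocycles [2]. Theorem 6.1 adapts the reflection argument of Jitomirskaya and Simon [10]. Cyclic sums like those of Theorem 6.2 appear at the Askey–Wilson level in [14] and [9].

**Notation:** Let $\Lambda\subset\mathbb C$ be a lattice, $E=\mathbb C/\Lambda$, and $[z]$ its Weierstrass sigma function. Fix $\eta\in\mathbb C$ and let $G$ be the closure of $\mathbb Z\eta$ in $E$. In multiplicative notation $\Lambda=2\pi i\mathbb Z+\mathbb Z\log p$ and $q=e^\eta$. We write
$$[x\pm y]=[x+y][x-y],\qquad [z]_k=[z][z+\eta]\cdots[z+(k-1)\eta].$$
For real $t$, put $t_+=\max(t,0)$ and $\|t\|=\operatorname{dist}(t,\mathbb Z)$.

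For $u\in\mathbb C^6$ put $s=\frac12\sum u_k$ and
$$A(x)=\frac{[x]^2[x-s]\prod_{k=1}^6[x+u_k+\eta/2]}{[x+s+\eta][2x][2x+\eta]},$$
$$a(x)=A(x)+A(-x)-\frac{[x]^2\prod_{k=1}^6[u_k-s-\eta/2]}{[x\pm(s+\eta)]},\qquad b(x)=A(x-\eta)A(-x).\tag{1.1}$$
These are elliptic functions of $x$. With $x_n=x+n\eta$, $a_n=a(x_n)$ and $b_n=b(x_n)$, we consider
$$X_{n+1}-a_nX_n+b_nX_{n-1}=0\qquad(n\ge1),\tag{1.2}$$
$$K=\frac{b_1}{a_1}\;{\atop-}\;\frac{b_2}{a_2}\;{\atop-}\;\frac{b_3}{a_3}\;{\atop-}\;{\atop\cdots}.\tag{1.3}$$
If $[z]$ is replaced by $2\sinh(z/2)$, then $1/(a_0-K)$ becomes equivalent to the fraction of [6, Theorem 3.1]. In the letters of that paper, $e^{2x}=s/qh^2$, $e^{u_1}=\sqrt s/q$, and $e^{u_2},\dots,e^{u_6}$ are $aq/b\sqrt s,\dots,aq/f\sqrt s$.

Convergence is understood on the Riemann sphere. Let $P,Q$ be the solutions of (1.2) with $P_0=Q_1=1$ and $P_1=Q_0=0$. The $n$th approximant $K_n$ is $X_1/X_0$ for a nonzero solution with $X_{n+1}=0$, so
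$$K_n=-P_{n+1}/Q_{n+1},\qquad P_nQ_{n+1}-P_{n+1}Q_n=b_1\cdots b_n.\tag{1.4}$$
For independent solutions $X,Z$ we have the identity behind Pincherle's theorem:
$$K_n=\frac{X_1-Z_1X_{n+1}/Z_{n+1}}{X_0-Z_0X_{n+1}/Z_{n+1}}.\tag{1.5}$$

The mean of a function over a coset of $G$ is written $\langle\cdot\rangle$. By Weyl's theorem, averages of a continuous function along $z,z+\eta,z+2\eta,\dots$ tend to this mean, uniformly in $z$ and over compact families of functions.

## 2. Contiguous Relations

Put $v=(u_1,-u_2,\dots,-u_6)$, $4c=\eta+\sum v_k$, and
$$t_k=v_k-c+\eta/2\quad(k\le6),\qquad t_7=c+x,\qquad t_8=c-x.$$
Then $\sum t_j=2\eta$. Define
$$\beta(x)=\frac{[x]^2\prod_k[x-v_k+\eta/2]}{[2x][2x+\eta]},\qquad \lambda(x,z)=\beta(x)\frac{[z\pm(c+x)]}{[z\pm(c-x-\eta)]}.$$
The function $\lambda$ is elliptic in $x$, and even and elliptic in $z$. Since $t_1=c+s$, we have
$$\lambda(x,t_1)=A(x),\qquad b(x)=\beta(x-\eta)\beta(-x)=\lambda(x-\eta,z)\lambda(-x,z).\tag{2.1}$$

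**Lemma 2.1.** *Let*
$$Y(z)=\frac{\prod_{k=1}^6[z+t_k]}{[2z][z+\eta-t_7][z+\eta-t_8]}.$$
*Then*
$$\lambda(x,z)+\lambda(-x,z)-a(x)=[x]^2[2c-\eta]\,\bigl(Y(z)+Y(-z)\bigr).$$

**Proof.** Both sides are even elliptic functions of $z$. The simple poles of $Y$ at $2z\in\Lambda$ cancel by evenness. At $z=t_8-\eta$ both sides have residue
$$-\frac{[x]^2[2c-\eta]\prod_k[x-v_k+\eta/2]}{[2x][2t_8-2\eta]}.$$
The other poles follow from $z\to-z$ and $x\to-x$. So the difference of the two sides is constant. At $z=t_1$ we have $Y(-t_1)=0$, $2c-\eta=u_1-s-\eta/2$, and $t_1+t_k=s-u_k+\eta/2$ for $2\le k\le6$. There the identity is (1.1). ∎

**Corollary 2.2.** *The functions $a,b$ are unchanged by permutations and even numbers of sign changes of the $u_k$. If $\eta\notin\Lambda$, then $a(x)/[x]^2$ has poles only where $2x\equiv\pm\eta$.*

**Proof.** The invariance of $b$ is clear from (2.1). The function $a$ is symmetric in the $u_k$, and by Lemma 2.1 also in the $v_k$. These two symmetric groups generate the stated group. As $z$ is arbitrary in Lemma 2.1, poles can occur only where $2x\equiv0,\pm\eta$. Those with $2x\equiv0$ are at most simple, so they are absent by evenness. ∎

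Now define
$$B(z)=\frac{\prod_{j=1}^8[z+t_j]}{[2z][2z+\eta]},\qquad (\nabla f)(z)=B(z)f(z+\tfrac\eta2)-B(-z)f(z-\tfrac\eta2),$$
$$\Phi_n(z)=\prod_{j=0}^{n-1}\lambda(x_j,z).$$
The function $B$ is elliptic, and $\nabla$ takes odd functions to even ones.

**Theorem 2.3.** *For $n\ge1$, the function $\Phi_{n+1}-a_n\Phi_n+b_n\Phi_{n-1}$ is a constant multiple of $\nabla f_n$, where $f_n$ is the odd elliptic function*
$$f_n(z)=[2z]\,\frac{\prod_{j=0}^{n-2}[z\pm(t_7+(j+\frac12)\eta)]}{\prod_{j=0}^{n}[z\pm(t_8-(j+\frac12)\eta)]}.$$

**Proof.** Write Lemma 2.1 at $x_n$, multiply by $\Phi_n$, and use (2.1). Comparing factors shows that $\Phi_n(z)Y(z)|_{x\to x_n}$ is a constant multiple of $B(z)f_n(z+\eta/2)$. ∎

Hence every linear functional $\ell$ that annihilates the $\nabla f_n$ gives a solution $X_n=\ell(\Phi_n)$ of (1.2). To construct such functionals, put $h(z)=B(z)/B(-z-\eta)$ and
$$h_k(z)=\prod_{i=0}^{k-1}h(z+i\eta)=\frac{[2z+2k\eta]}{[2z]}\prod_{j=1}^8\frac{[z+t_j]_k}{[z-t_j+\eta]_k}.$$
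Then
$$\nabla f=h(z)\varphi(z+\eta)-\varphi(z),\qquad\text{where }\varphi(z)=B(-z)f(z-\eta/2),\tag{2.2}$$
and, displaying the dependence of $h_k$ on $x$,
$$h_k(x;z)\,\lambda(x,z+k\eta)=\lambda(x,z)\,h_k(x+\eta;z).\tag{2.3}$$
The series $V_j(x)=\sum_{k\ge0}h_k(x;t_j)$ is a non-terminating, balanced, very-well-poised ${}_{12}V_{11}$.

**Lemma 2.4.** *For $n\ge1$, $Q_n$ is not identically zero as a function of $(x,u)$.*

**Proof.** Impose $u_1=s+\eta/2$ and $x=u_2-\eta/2$. Then $a_j=A(x_j)+A(-x_j)$ and $A(-x_1)=0$. Induction gives $Q_n=A(x_1)\cdots A(x_{n-1})$, which is nonzero for general $u_2,\dots,u_6$. ∎

## 3. Solutions to the difference equation

In Sections 3–5, $G$ is one-dimensional, so it consists of $d$ parallel circles. There is a real linear form $\chi$ on $\mathbb C$, unique up to sign, with $G=\{z:\chi(z)\in\mathbb Z\}/\Lambda$. Put
$$\kappa=2\pi\operatorname{area}(E)/\operatorname{length}(G)^2.$$

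Choose the sign of $\chi$ so that $\chi(x)\equiv\xi\pmod 1$ with $0\le\xi\le\frac12$. Consider the vector
$$\bigl(\chi(u_1+\tfrac\eta2),\dots,\chi(u_5+\tfrac\eta2),\chi(u_6-\tfrac\eta2)\bigr)$$
modulo integer vectors of even sum. Under the group of Corollary 2.2 it transforms like $u$. After applying an element of that group, it is represented by a unique point $\mu$ of the $D_6$ alcove
$$|\mu_1|\le\mu_2\le\dots\le\mu_6,\qquad\mu_5+\mu_6\le1.\tag{3.1}$$
Define
$$F_1=2\bigl(\xi-(\mu_1)_+\bigr)-\sum_{k=1}^6(\xi-\|\mu_k\|)_+,\qquad F_2=2\bigl(\min(\mu_6,\tfrac12)-\xi\bigr)-\sum_{k=1}^6(\|\mu_k\|-\xi)_+,$$
$$F=\max(F_1,F_2).\tag{3.2}$$

Call $(x,u)$ *generic* if $k_0\xi+\sum k_j\mu_j\notin\frac12\mathbb Z$ for all nonzero integer vectors with $|k_j|\le4$. The non-generic points form a closed null set, and we exclude them in Sections 3–5. Then $F\ne0$, the function $a$ is finite on $x+G$, and $b,\beta$ are finite and nonzero there.

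Put $\sigma=\frac12(\mu_2+\dots+\mu_6-\mu_1)$ and
$$\tau_1=\tfrac\sigma2+\mu_1,\qquad\tau_k=\tfrac\sigma2-\mu_k\quad(2\le k\le6),\qquad\tau_7=-\tfrac\sigma2+\xi,\qquad\tau_8=-\tfrac\sigma2-\xi.$$
Then $\sum\tau_j=0$, and none of the numbers $2\tau_j$, $\tau_i\pm\tau_j$ $(i\neq j)$ is an integer. Since $\chi(4c)\equiv-2\sigma\pmod2$, one of the two functions $\zeta=\chi$, $\zeta=\chi+\frac12$ satisfies
$$\zeta(t_j)\equiv\tau_j\pmod1\qquad(1\le j\le8).\tag{3.3}$$
We use this $\zeta$ to label the cosets of $G$.

The *mirror substitution* $(\xi,\mu_k)\to(\frac12-\xi,\frac12-\mu_{7-k})$ preserves (3.1) and interchanges $F_1$ and $F_2$. We may make it freely. Indeed, change the sign of $\chi$ and reverse the order of the $u_k$. Then (3.3) still holds, because adding $\frac12$ to $\xi$ and to every $\mu_k$ changes each $\tau_j$ by an integer.

Let $g$ be the 1-periodic function equal to $t(1-t)/2$ on $[0,1]$. Put
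$$\Psi_\pm(\zeta)=\sum_{j=1}^8g(\zeta\pm\tau_j)-2g(2\zeta),\qquad\rho=\Psi_+-\Psi_-,\qquad\Psi=\max(\Psi_+,\Psi_-),$$
$$\Delta(\zeta)=\sum_{k=1}^6\bigl(g(\tau_7+\tau_k)-g(\tau_8+\tau_k)\bigr)-2\sum_\pm\bigl(g(\zeta\pm\tau_7)-g(\zeta\pm\tau_8)\bigr).$$
These functions are piecewise linear. The function $\rho$ is odd, while $\Psi$ and $\Delta$ are even.

The function $\log|[z]|$ is a real quadratic form plus a $\Lambda$-periodic function. By Jensen's formula, the mean of the latter over $z+G$ is $\kappa g(\chi(z))$ plus a constant. The quadratic forms contribute a constant to $\log|B|$ and cancel in $\lambda(x,z)/\lambda(-x,z)$. Also $G=2G\cup(2G+\eta)$, which handles the factor $[2z][2z+\eta]$. Writing $L$ for the mean of $\log|b|$ over $x+G$, we obtain
$$\langle\log|B(\pm z)|\rangle=\kappa\Psi_\pm(\zeta)+\text{const},\qquad\langle\log|h|\rangle=\kappa\rho(\zeta),\qquad\langle\log|\lambda(\cdot,z)|\rangle=\tfrac12\bigl(L-\kappa\Delta(\zeta)\bigr).\tag{3.4}$$
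Here $\zeta=\zeta(z)$. The first two means are over $z+G$ and the last is over $x+G$.

Let $J$ be a proper closed subinterval of $[0,\frac12]$ with $\|\tau_8\|\notin J$. Its endpoints other than $0$ and $\frac12$ are called *inner*. We require that they differ from all $\|\tau_j\|$ and that $\rho\ne0$ at them. Put
$$\mathcal B=\{z\in E:\|\zeta(z)\|\in J\},\qquad\mathcal B'=\mathcal B-\eta/2.$$
Both are unions of annuli, invariant under $G$ and under $z\to-z$. Let $\Gamma$ be the half of the oriented boundary of $\mathcal B$ on which $\rho<0$.

Let $H$ consist of the even functions in the Hardy space $H^2(\mathcal B)$, and $H'$ of the odd functions in $H^2(\mathcal B')$. Then $\nabla H'\subset H$. The poles of $B(\pm z)$ at $2z\equiv\mp\eta$ are cancelled by zeros of the odd function, and those at $2z\equiv0$ cancel by evenness.

By (3.4), $h_k$ tends to zero geometrically and uniformly on $\Gamma$. So (2.2) shows that $\nabla:L^2(\Gamma-\eta/2)\to L^2(\Gamma)$ is invertible, with
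$$(\nabla^{-1}\psi)(z-\eta/2)=-\frac1{B(-z)}\sum_{k\ge0}h_k(z)\psi(z+k\eta).$$
For an even elliptic function $R$ without poles in $\mathcal B'$, define
$$\ell_R(\psi)=\int_\Gamma\frac{R(z-\eta/2)}{B(-z)}\sum_{k=0}^\infty h_k(z)\,\psi(z+k\eta)\,dz.\tag{3.5}$$
Finally, let $N(J)$ be the sum of the outward slopes of $\Psi$ at the inner endpoints, increased by $1$ if $J$ contains $0$ or $\frac12$.

**Theorem 3.1.** *Let $\mathcal L$ be the space of continuous linear functionals on $H$ that vanish on $\nabla H'$.*

*(a) $N(J)\le\dim\mathcal L<\infty$.*

*(b) $\mathcal L$ consists exactly of the functionals $\ell_R$.*

*(c) The map $\ell\mapsto X_n=\ell(\Phi_n)$ is an injection of $\mathcal L$ into the solutions of (1.2).*

**Proof.** (a) We show that $\nabla:H'\to H$ is Fredholm of index $-N(J)$. We use two standard facts [3]. On a circle, multiplication by a continuous function commutes with the Riesz projection up to a compact operator. A Toeplitz operator with continuous zero-free symbol has index equal to minus the winding number of the symbol.

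On each circle of $\Gamma$ take the exponential coordinate $w$ with $|w|=1$ on the circle and $|w|<1$ on the side of $\mathcal B$. Let $\Pi$ project $L^2(\Gamma)$ onto the powers $w^n$, $n\ge1$, on all the circles. Define $\Pi$ likewise on $\Gamma-\eta/2$. It commutes with the translations in $\nabla$.

Let $T$ be translation by $\eta$. The operator $hT$ has spectral radius less than 1, so $1-\alpha hT$ is invertible for $0\le\alpha\le1$. By (2.2) and homotopy, $\Pi\nabla\Pi$ is Fredholm with the index of the Toeplitz operator with symbol $B(-z)$. On $\Gamma$ we have $\Psi=\Psi_-$. So by (3.4) and Jensen's formula, this index is minus the sum of the outward slopes of $\Psi$.

Laurent expansion shows that $1-\Pi$ is compact on $H$ and on $H'$, and that $\Pi$ is Fredholm on both. The constant terms determine its index. A pair of annuli interchanged by $z\to-z$ contributes $1$ in either space. A self-symmetric annulus contributes $1$ in $H$ and $0$ in $H'$. Hence
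$$\operatorname{ind}\nabla=\operatorname{ind}\Pi\nabla\Pi-m/2,$$
where $m$ is the total number of self-symmetric annuli in $\mathcal B$ and $\mathcal B'$.

If both endpoints of $J$ are inner, then $m=0$. Otherwise $\mathcal B$ and $\mathcal B'$ have $d$ annuli each, and $z\to-z$ acts on them as two adjacent reflections of a $d$-gon. These have two fixed vertices in total, so $m=2$. This proves (a).

(b) By the theorems of Runge and Cauchy, $f\in L^2(\Gamma-\eta/2)$ lies in $H'$ exactly when $\int Rf\,dz=0$ for all $R$. So the common kernel of the $\ell_R$ in $H$ is $\nabla H'$. As this has finite codimension, (b) follows.

(c) Since $\|\tau_8\|\notin J$, we have $\Phi_n\in H$ and $f_n\in H'$. So $X_n$ is a solution by Theorem 2.3.

Suppose that all $X_n$ vanish. The $\Phi_n$ span the even elliptic functions whose poles are simple and lie among the points $\pm(t_8-j\eta)$, $j\ge1$. Apply $\ell$ in the variable $z$ to form
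$$C(w)=\ell\left(\frac{\wp'(w)}{\wp(w)-\wp(z)}\right),\qquad w\notin\mathcal B.$$
This odd meromorphic function vanishes on a dense subset of $t_8+G$. It therefore vanishes on each component of $E\setminus\mathcal B$ that meets $\pm t_8+G$.

Let $\psi$ be even and holomorphic near a slight enlargement of $\mathcal B$. Cauchy's formula and $\ell(1)=0$ give $4\pi i\,\ell(\psi)=\int\psi C\,dw$, taken over the enlarged boundary. If $J$ has one inner endpoint, then $C=0$ everywhere, and so $\ell=0$.

If $J$ has two inner endpoints, then $C$ vanishes on one side of $\mathcal B$. Hence $2\pi i\,\ell(\psi)=\int_{\Gamma_1}\psi C\,dw$ for a single coset $\Gamma_1$ just beyond the other side, which we may take with $\rho<0$. The odd functions holomorphic near the enlarged $\mathcal B'$ are dense in $L^2(\Gamma_1-\eta/2)$, and $\nabla$ maps that space onto $L^2(\Gamma_1)$. Since $\ell\circ\nabla=0$, we get $C=0$ on $\Gamma_1$. Again $\ell=0$. ∎

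When both endpoints of $J$ are inner, $\mathcal B$ is a disjoint union of two $G$-invariant halves $\mathcal B_0$ and $-\mathcal B_0$. We then identify $H$ with $H^2(\mathcal B_0)$. By (2.2), each $\ell\in\mathcal L$ satisfies
$$\ell(\varphi)=\ell\bigl(h(z)\varphi(z+\eta)\bigr)\quad\text{if }\varphi(z)/B(-z)\text{ is holomorphic on }\mathcal B_0.\tag{3.6}$$

## 4. The minimal solution and the continued fraction

We first compute the exponents. Let $e(t)=g(t)-t(1-t)/2$. This continuous function vanishes on $[0,1]$ and has slope $\lfloor t\rfloor$. With $y=\zeta-\sigma/2$, the arguments $\zeta\pm\tau_j$ are as follows.

| | $j=1$ | $2\le j\le6$ | $j=7$ | $j=8$ |
|---|---|---|---|---|
| $\zeta+\tau_j$ | $y+\sigma+\mu_1$ | $y+\sigma-\mu_j$ | $y+\xi$ | $y-\xi$ |
| $\zeta-\tau_j$ | $y-\mu_1$ | $y+\mu_j$ | $y+\sigma-\xi$ | $y+\sigma+\xi$ |

Put $\theta=(\xi+\mu_6-1)_+$. Using $\sum\tau_j=0$, we find
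$$\rho=\sum_j\bigl(e(\zeta+\tau_j)-e(\zeta-\tau_j)\bigr),\qquad\Psi_\pm'=2+\sum_j\lfloor\zeta\pm\tau_j\rfloor\quad(0<\zeta<\tfrac12),\tag{4.1}$$
$$\Delta=-D-4\xi+2\bigl(e(y-\xi)-e(y+\xi)+e(y+\sigma+\xi)-e(y+\sigma-\xi)\bigr).\tag{4.2}$$
Here $D=F_1+2\theta$ if $\xi>\mu_1$, and $D=0$ if $\xi<\mu_1$. The definitions and (3.1) also give
$$F_1-F_2=2(\sigma-\mu_6-\xi),\tag{4.3}$$
$$F_1+\theta=\min(2\xi,\xi-\mu_1)-\sum_{k\ge2}(\xi-\mu_k)_+\qquad\text{if }\xi>\mu_1,\tag{4.4}$$
$$\sigma-\mu_2\le1,\qquad\sigma+\mu_1-\mu_2\le1,\qquad\sigma\le\tfrac32,\qquad\sigma+\mu_1\le\tfrac32.\tag{4.5}$$

If $F>0$, the mirror substitution lets us assume $F=F_1>F_2$. Then $\xi>\mu_1$. With $\delta=\sigma-1$, exactly one of the following holds:
$$\text{I: }\delta>\max(\xi-\mu_1,-2\mu_1);\qquad\text{II: }\delta<\min(\xi-\mu_1,2\xi);\qquad\text{III: }2\xi<\delta<-2\mu_1.$$

**Lemma 4.1.** *Suppose $F=F_1>\max(0,F_2)$.*

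*In case I, $\rho(\tau_1)<0$ and $\Delta(\tau_1)=F$.*

*In case II, $\rho(\tau_7)<0$ and $\Delta(\tau_7)-2\rho(\tau_7)=F$.*

*In case III, $\Delta(\frac12)=F$. Moreover $\rho>0$ and $\Psi'=0$ immediately to the left of $\frac12$.*

**Proof.** *Case I.* By (4.5), $\xi<\mu_2$. So $\theta=0$ and $F=\min(2\xi,\xi-\mu_1)$. Take $y=\mu_1$. The numbers $y+\sigma+\mu_1$ and $y+\sigma\pm\xi$ lie in $[1,2]$. For $k\ge2$, the numbers $y+\sigma-\mu_k$ and $y+\mu_k$ lie in $[0,1]$. Hence
$$\rho(\tau_1)=\max(\xi-\mu_1,-2\mu_1)-\delta<0,\qquad\Delta(\tau_1)=-F+2\min(2\xi,\xi-\mu_1)=F.$$

*Case II.* Take $y=-\xi$, that is, $\zeta=-\tau_7$. By (4.4), $0<F+\theta\le2\sigma-4\xi$. With (4.3), (4.5) and the case condition, this puts $\sigma-2\xi$, $\sigma+\mu_1-\xi$ and $\sigma-\mu_k-\xi$ $(k\ge2)$ in $[0,1]$. Hence
$$-\rho(\tau_7)=F+\theta-\delta_+,\qquad\Delta(\tau_7)=-F-2\theta+2\delta_+.$$
The stated identity follows. It remains to show $\delta<F+\theta$. If $\xi<\mu_2$, this is the case condition. If $\xi>\mu_2$, then
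$$2\sigma-F-\theta=\sum_{k\ge3}\max(\xi,\mu_k)\le2+\theta,$$
so $\delta\le F/2+\theta$.

*Case III.* Here $\xi<-\mu_1\le\mu_2$, so $\theta=0$ and $F=2\xi$. Take $y=-\delta/2$. The numbers $y\pm\xi$ lie in $(-1,0)$, the numbers $y+\sigma\pm\xi$ lie in $(1,2)$, and all other table entries lie in $(0,1)$. Thus $\Delta(\frac12)=2\xi$, and to the left of $\frac12$ we have $\Psi_+'=0$ and $\Psi_-'=4$. Since $\rho(\frac12)=0$, the claim follows. ∎

Let $\zeta_0$ be $\tau_1$, $\tau_7$ or $\frac12$ in cases I, II, III respectively. Let $J$ be a sufficiently small neighbourhood of $\|\zeta_0\|$ in $[0,\frac12]$. Let $\Omega\subset E\times\mathbb C^6$ be the open set of generic points with $F>0$.

**Theorem 4.2.** *At each point of $\Omega$ there is an $R$ for which $\ell_R(1)$ and $\ell_R(\Phi_1)$ are not both zero. Their quotient $S$ does not depend on $R$ or $J$, and it is a holomorphic map from $\Omega$ to the Riemann sphere. Outside a relatively closed null subset of $\Omega$, the continued fraction converges locally uniformly, and*
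$$\frac{b_1}{a_1}\;{\atop-}\;\frac{b_2}{a_2}\;{\atop-}\;{\atop\cdots}\;=\;S\;=\;\frac{\displaystyle\int_\Gamma\frac{R(z-\eta/2)}{B(-z)}\sum_{k\ge0}h_k(z)\,\lambda(x,z+k\eta)\,dz}{\displaystyle\int_\Gamma\frac{R(z-\eta/2)}{B(-z)}\sum_{k\ge0}h_k(z)\,dz}.\tag{4.6}$$
*Moreover $\limsup n^{-1}\log|K_n-S|\le-\kappa F$.*

**Proof.** In cases I and II we have $\Psi=\Psi_-$ near $\zeta_0$, and its slope increases by 1 there. So $N(J)=1$. In case III also $N(J)=1$. Theorem 3.1 gives a nonzero solution $X_n=\ell_R(\Phi_n)$.

We estimate its growth. In cases I and III, $|X_n|\le C\sup_\Gamma|\Phi_n|$. By (3.4), $\limsup n^{-1}\log|X_n|$ is at most the largest value of $\frac12(L-\kappa\Delta)$ at an inner endpoint.

In case II, let $\mathcal B_0$ be the half containing $t_7$. The only zero of $B(-z)$ in $\mathcal B_0$ is $t_7$. The poles of $h_k$ in $\mathcal B_0$ are $t_7-\eta,\dots,t_7-k\eta$, while $\Phi_n$ vanishes at $t_7,\dots,t_7+(n-1)\eta$. So for $k<n$ the function $h_k(z)\Phi_n(z+k\eta)$ is holomorphic on $\mathcal B_0$ and vanishes at $t_7$. Applying (3.6) $n$ times gives
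$$X_n=\ell_R\bigl(h_n(z)\Phi_n(z+n\eta)\bigr).$$
The same growth bound therefore holds with $\Delta-2\rho$, taken on the boundary of $\mathcal B_0$, in place of $\Delta$.

By Lemma 4.1, in all cases $\limsup n^{-1}\log|X_n|<L/2$ when $J$ is small. Since $n^{-1}\log|b_1\cdots b_n|\to L$, the Casorati determinant shows that two independent solutions cannot both have this property. So $X$ is unique up to a factor, and shrinking $J$ gives
$$\limsup n^{-1}\log|X_n|\le\tfrac12(L-\kappa F).\tag{4.7}$$
For fixed $\mathcal B$ and $R$, the numbers $X_0,X_1$ depend holomorphically on $(x,u)$, and the strict growth bound persists nearby. Thus $S=X_1/X_0$ is a holomorphic map to the sphere. By uniqueness, $S(x_n)=X_{n+1}/X_n$, so
$$S(x)\bigl(a(x+\eta)-S(x+\eta)\bigr)=b(x+\eta).\tag{4.8}$$

Translation of $x$ by $d\eta$ preserves each component of $\Omega$. If $S$ were identically $0$ or $\infty$ on a component, then $X$ would have two zero terms at distance $d$. Then $Q_d$ would vanish on an open set, contrary to Lemma 2.4. Consequently the points $(x,u)$ for which $S(\cdot,u)$ has a zero or pole on $\pm x+G$ form a relatively closed null set. We exclude it.

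The set $\Omega$ and the function $F$ are invariant under $x\to-x$. Also $a(-x)=a(x)$ and $b(-x)=b(x+\eta)$. Hence
$$S^*(x)=a(x)-S(-x)=b(x+\eta)/S(-x-\eta)$$
is a second solution of (4.8), and $Z_n=\prod_{j<n}S^*(x_j)$ solves (1.2). Applying (4.7) at $x$ and at $-x$ gives
$$\langle\log|S|\rangle\le\tfrac12(L-\kappa F),\qquad\langle\log|S^*|\rangle\ge\tfrac12(L+\kappa F).$$
By Weyl's theorem, $|X_n/Z_n|\le e^{-n\kappa F+o(n)}$ locally uniformly. Now apply (1.5). ∎

In cases I and II the integrals can be removed, unless $\eta$ is exponentially well approximated by torsion points.

**Corollary 4.3.** *Suppose that $n^{-1}\log\operatorname{dist}(n\eta,\Lambda)\to0$. In case I the series $V_1$ converges geometrically, and the value (4.6) is*
$$S=A(x)\,\frac{V_1(x+\eta)}{V_1(x)}.\tag{4.9}$$
*In case II the series $V_7$ converges geometrically, and*
$$S=\beta(x)\,\frac{[2t_7+\eta]_2}{[2x+\eta]_2}\prod_{k=1}^6\frac{[t_7+t_k]}{[t_7-t_k+\eta]}\cdot\frac{V_7(x+\eta)}{V_7(x)}.\tag{4.10}$$

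**Proof.** We use the theorem of Hardy and Littlewood [7] (see also [5]): if $|\omega|=1$ and $|1-\omega^n|^{1/n}\to1$, then $|(1-\omega)\cdots(1-\omega^n)|^{1/n}\to1$.

Let $j$ be $1$ or $7$ according to the case. On $t_j+G$ the function $h$ is continuous and nonzero, apart from one simple pole at $t_j-\eta$. Apply the quoted theorem to the corresponding linear factor on the circle through the pole, and Weyl's theorem to the remaining factor. This gives $k^{-1}\log|h_k(t_j)|\to\kappa\rho(\tau_j)<0$.

So $\ell(\psi)=\sum_kh_k(t_j)\psi(t_j+k\eta)$ is a continuous functional on $H$. It is nonzero, being a nonzero measure on circles where holomorphic functions are uniformly dense. By (2.2) the sum $\ell(\nabla f)$ telescopes, and it vanishes because $B(-t_j)=0$. Thus $\ell\in\mathcal L$ and $S=\ell(\Phi_1)/\ell(1)$.

For $j=1$, equations (2.1) and (2.3) give (4.9). For $j=7$ the term $k=0$ of $\ell(\Phi_1)$ vanishes, and (2.3) gives $\ell(\Phi_1)=h(t_7)\lambda(x,t_7+\eta)V_7(x+\eta)$. This is (4.10). ∎

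The series in (4.9) and (4.10) correspond to the solutions $X^{(1)}$ and $X^{(3)}$ of [6]. There each solution needs a complementary pair of series, whereas here one series suffices.

**Particular cases**

1. Let $0<p,q<1$ with $\log q/\log p$ irrational. Then $\chi(z)=\pm\operatorname{Im}z/2\pi$ and $\kappa=4\pi^2/|\log p|$. The criterion $F>0$ involves only the imaginary parts of $x$ and the $u_k$.
2. All three cases occur. With $\xi$ near $\frac1{10}$, take $\mu$ near $(0,\frac12,\dots,\frac12)$ for I, near $(0,\frac15,\dots,\frac15)$ for II, and near $(-\frac12,\frac12,\dots,\frac12)$ for III. For the same $\xi$ and $\mu$ near $(\frac15,\dots,\frac15)$, we have $F<0$.

## 5. Divergence

**Theorem 5.1.** *At every generic point with $F<0$, the continued fraction (1.3) diverges.*

**Proof.** By (4.4), $F_1>0$ when $(\mu_1)_+<\xi<\mu_3$. Using the mirror substitution, we may therefore assume that $\xi<\mu_1$ or that $\mu_3<\xi<\mu_4$. In each case we find an interval with $N(J)=2$. By Theorem 3.1, *every* solution then has the form $\ell(\Phi_n)$.

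*(a) Suppose $\xi<\mu_1$.* Put $\zeta_*=\min(\sigma/2,1-\sigma/2)-\xi$. This is positive because $2\mu_1\le\sigma\le2-2\mu_1$. Take $J=[0,\zeta_*-\epsilon]$ with $\epsilon$ small. Then $\|\tau_8\|\notin J$, and $\Delta=0$ on $J$ by (4.2).

If $\sigma<1$, then $\zeta_*$ corresponds to $y=-\xi$. Since $\sigma-\mu_5\ge\mu_3>\xi$, equation (4.1) gives
$$\rho(\zeta_*)=\xi-\mu_1+e(\sigma+\mu_1-\xi)+e(\sigma-\mu_6-\xi).$$
The two arguments differ by $\mu_1+\mu_6\le1$, so at most one of the last two terms is nonzero. The first is less than $\mu_1-\xi$ because $\sigma<1$. The second is less than $\mu_1-\xi$ by (4.3), since $F_2<0$ and $F_1=2(\xi-\mu_1)$. So $\rho(\zeta_*)<0$, and just left of $\zeta_*$ we have $\Psi'=\Psi_-'=1$.

If $\sigma>1$, then $\zeta_*$ corresponds to $y=1-\sigma-\xi$. By (4.1) and (4.5),
$$\rho(\zeta_*)=(\mu_1-\xi)+(\sigma-1)+(\sigma+2\xi-1)-(\sigma+\xi+\mu_1-1)=\sigma-1>0.$$
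Just left of $\zeta_*$ we have $\Psi'=\Psi_+'=1$. In both subcases $N(J)=2$.

*(b) Suppose $\mu_3<\xi<\mu_4$.* Now $\theta=0$ and $F_1=\mu_2+\mu_3-\mu_1-\xi<0$. Put $y_0=-\xi-F_1/2$. Then $-\xi<y_0<-\mu_3$, and
$$y_0+\sigma-\mu_6=-F_2/2>0,\qquad y_0+\sigma+\xi=\tfrac12(\mu_4+\mu_5+\mu_6+\xi)<1.$$
So near $y_0$ the table entries $y-\xi$, $y-\mu_1$, $y+\mu_2$, $y+\mu_3$ lie in $(-1,0)$, and all the others lie in $(0,1)$. By (4.1) and (4.2),
$$\rho=2(y-y_0),\qquad\Delta=-\rho.$$
Let $J$ be a small interval around $y_0+\sigma/2\in(0,\frac12)$. The slope of $\Psi$ increases by 2 at this point, so $N(J)=2$.

Take $\mathcal B_0=\{z:\zeta(z)\in J\}$. The functions $B(\pm z)$ have no zeros or poles on it. So (3.6), read backwards $k$ times, gives
$$\ell(\Phi_n)=\ell\bigl(\Phi_n(z-k\eta)/h_k(z-k\eta)\bigr).\tag{5.1}$$

*Conclusion.* We use the Denjoy–Koksma inequality [8]. Let $M$ be a continued fraction denominator of an irrational rotation of the circle. Then a sum of $M$ consecutive values of a function along an orbit differs from $M$ times its mean by at most its total variation.

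Apply this to the rotation by $d\eta$ on each circle of a coset, and put $k=dM$, $n=2k$. On the boundary of $\mathcal B$, uniformly in $M$ and $z$,
$$\log|\Phi_n|=k(L-\kappa\Delta)+O(1),\qquad\log|h_k|=k\kappa\rho+O(1).$$
Also $\log|b_1\cdots b_n|=2kL+O(1)$.

In case (a) use $\Delta=0$. In case (b) use (5.1) and $\Delta=-\rho$. Either way, every solution satisfies $|X_n|+|X_{n+1}|=O(e^{kL})$. By (1.4), the chordal distance between $K_{n-1}$ and $K_n$ is a fixed multiple of
$$\frac{|b_1\cdots b_n|}{(|P_n|^2+|Q_n|^2)^{1/2}\,(|P_{n+1}|^2+|Q_{n+1}|^2)^{1/2}}.$$
This stays bounded away from zero as $M\to\infty$, so the approximants do not converge. ∎

## 6. The remaining bases

**Theorem 6.1.** *Suppose $G=E$ and $u_k+\eta/2\notin\Lambda+\mathbb Z\eta$ for every $k$. Then (1.3) diverges for a residual set of $x\in E$. In particular, it converges on no nonempty open set.*

**Proof.** Put $X_j=I_j\prod_{i<j}\beta(x_i)$. Then (1.2) becomes
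$$\beta(x_j)I_{j+1}-a(x_j)I_j+\beta(-x_j)I_{j-1}=0.$$
Fix $n\ge2$ and let $x\to-n\eta$. The function $\beta$ has a simple zero at $0$, and $a$ vanishes there to at least second order by Corollary 2.2. So the equation with $j=n$, divided by $\beta(x_n)$, tends to $I_{n+1}=I_{n-1}$.

For $i\ne0$, $\beta(i\eta)$ is finite and nonzero and $a(i\eta)$ is finite. In the limit, the equations with $j=n+i$ and $j=n-i$ are reflections of one another. Hence every solution of the limiting system has $I_{n+i}=I_{n-i}$. In particular $I_{2n}=I_0$ and $I_{2n-1}=I_1$. It follows that
$$K_{2n-1}(x)\to\infty,\qquad K_{2n-2}(x)\to0\qquad\text{as }x\to-n\eta.$$

Let $U_m$ be the open set of $x$ for which $|K_{2n-1}(x)|>2$ and $|K_{2n-2}(x)|<1$ hold for some $n>m$. Its closure contains $-n\eta$ for all large $n$, so it is dense. The fraction diverges on $\bigcap_mU_m$, which is residual. ∎

**Theorem 6.2.** *Suppose $G$ has finite order $N$. For $(x,u)$ outside a closed null set, the equation $h_N(z)=1$ has exactly two pairs of roots $\pm z_1,\pm z_2$ modulo $G$ with $2z\notin G$. They can be labelled so that $|\Phi_N(z_1)|<|\Phi_N(z_2)|$. The fraction (1.3) then converges, and*
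$$K=\frac{\sum_{k=0}^{N-1}h_k(z_1)\,\lambda(x,z_1+k\eta)}{\sum_{k=0}^{N-1}h_k(z_1)}.$$

**Proof.** Outside a proper analytic set we may assume that $a_n$ is finite, that $\beta(\pm x_n)$ is finite and nonzero, and that the points $\pm t_j$ are distinct modulo $G$. The function $h_N$ is $G$-invariant and satisfies $h_N(z)h_N(-z)=1$. By (2.3), $\Phi_N$ is $G$-invariant too. It is even and of degree two on $E/G$.

Let $z_0$ be a root with $2z_0\notin G$. It is not congruent to any $\pm t_j$, since these are zeros or poles of $h_N$. By (2.2), the functional
$$\ell(\psi)=\sum_{k<N}h_k(z_0)\psi(z_0+k\eta)$$
annihilates every $\nabla f_n$. The solution $X_n=\ell(\Phi_n)$ is nonzero, because linear combinations of $\Phi_0,\dots,\Phi_{N-1}$ take arbitrary values at the $N$ points $z_0+k\eta$. It satisfies $X_{n+N}=\Phi_N(z_0)X_n$. Different pairs $\pm z_0$ give different multipliers $\Phi_N(z_0)$, so there are at most two pairs.

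When $t_1+t_2=t_3+t_4=\eta$, the factors containing $t_1,\dots,t_4$ cancel from $h_N$. What remains is nonconstant for general $t_5,\dots,t_8$. Choose general $t_1,t_3$ with $|\Phi_N(t_1)|\ne|\Phi_N(t_3)|$, and perturb the two relations. Rouché's theorem gives simple roots near $t_1$ and $t_3$. So on an open set of parameters there are two pairs, with multipliers of different moduli. By analyticity there are two pairs outside a proper analytic set.

Let $\varrho$ be the ratio of the multipliers. Then $\varrho+\varrho^{-1}$ is a meromorphic function of $(x,u)$, being expressible through the trace and determinant of the period matrix. Its values are not confined to $[-2,2]$. Hence $|\varrho|\ne1$ outside a closed null set.

Finally, a zero term in either solution forces $Q_N(x_n,u)=0$ for some $0\le n<N$. By Lemma 2.4 this also happens only on a proper analytic set. The result follows from (1.5). ∎
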